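\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Lo}{\mathsf L}
\newcommand{\Ko}{\mathsf K}
\newcommand{\Pz}{\mathsf P_0}
\newcommand{\Po}{\mathsf P_1}
\newcommand{\G}{\mathcal G}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Boltzmann equation with a random equilibrium]{Instability and divergence of the stochastic Galerkin approximation of the Boltzmann equation with a random equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic Galerkin (SG) approximation of the Boltzmann equation when the background Maxwellian is random. The known error bounds that are uniform in time or in the Knudsen number assume a deterministic background. We show that this assumption cannot be removed. For every cutoff hard potential, including hard spheres, and every order $K\ge3$, a small bulk velocity that is linear in the random variable makes the SG equilibrium linearly unstable. For Maxwell molecules we construct an arbitrarily small polynomial bulk velocity for which the growth rate is independent of $K$. In the whole space, the nonlinear scheme then turns data of size $e^{-K}$ into mean-square errors of size $e^{cK}$. On a large torus it is exponentially accurate up to time $cK$, but diverges by time $CK$ for generic small analytic data. In the Euler scaling with Knudsen number $\varepsilon$, no choice $K=o(1/\varepsilon)$ gives uniform convergence.
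\end{abstract}

\keywords{Boltzmann equation, uncertainty quantification, gPC stochastic Galerkin, instability.}
\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
Consider the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0(x,v,z),
\end{equation}
for $v\in\R^3$ and $x\in\Omega$, where $\Omega$ is $\R^3$ or a torus. The random variable $z\in[-1,1]$ has law $\pi$. The collision operator is deterministic:
\[
Q(F,G)=\int_{\R^3\times S^2}|q|^\gamma\,b\Big(\frac{\sigma\cdot q}{|q|}\Big)(F'G'_*-FG_*)\,d\sigma\,dv_*,\qquad q=v-v_*,
\]
with $v'=(v+v_*+|q|\sigma)/2$ and $v_*'=(v+v_*-|q|\sigma)/2$. We assume that $0\le\gamma\le1$, that $b\ge0$ is bounded, and that $\int b\,d\sigma=1$. Hard spheres correspond to $\gamma=1$ with $b$ constant, and Maxwell molecules to $\gamma=0$.

We study the simplest uncertain equilibrium,
\[
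M_{u}(v)=M(v-u),\qquad M(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad u=u(z).
\]
Its density and temperature are known, and its bulk velocity $u(z)$, which we call the \emph{wind}, is random. For each $z$ a Galilean transformation removes the wind. So $M_u$ is a stable steady state of \eqref{BE}.

Let $\psi_k$, of degree $k-1$, be the orthonormal polynomials of $\pi$, with recurrence $z\psi_k=a_k\psi_{k+1}+\beta_k\psi_k+a_{k-1}\psi_{k-1}$. We assume that, for some $n\ge0$,
\begin{equation}\label{basis}
\sup_{[-1,1]}|\psi_k|\le Ck^n,\qquad a_k\to\tfrac12,\qquad \beta_k\to0 .
\end{equation}
This holds for all Beta laws, and in particular for the Legendre and Chebyshev bases. Let $P=P_K$ be the orthogonal projection of $L^2(\pi)$ onto $V=\operatorname{span}\{\psi_1,\dots,\psi_K\}$. The generalized polynomial chaos stochastic Galerkin (gPC-SG) system of Hu and Jin \cite{HJ} is
\begin{equation}\label{SG}
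\partial_tF^K+v\cdot\nabla_xF^K=P\,Q(F^K,F^K),\qquad F^K|_{t=0}=PF_0 .
\end{equation}

\subsection{Notations}
Put $P^\perp=I-P$. For a scalar or operator valued function $\phi(z)$, write $[\phi]=P\phi P$.

Let $H=L^2(\R^3;M^{-1}dv)$, with norm $|\cdot|_H$, and let $H_\pm$ have the norms $|h|_\pm=|\langle v\rangle^{\pm\gamma/2}h|_H$. The norm of $L^2(\pi;H)$ is $\|\cdot\|$. The orthogonal projection of $H$ onto $\mathcal N=\operatorname{span}\{1,v,|v|^2\}M$ is $\Pz$, and $\Po=I-\Pz$. Thus $\Pz h$ records the mass, momentum and energy of $h$. We set
\[
\tQ(F,G)=Q(F,G)+Q(G,F),\qquad \Lo_u=\tQ(M_u,\cdot),\qquad \G_K(\xi)=[\Lo_{u(z)}]-iv\cdot\xi .
\]
The operator $\G_K(\xi)$ generates the linear SG system at the wave vector $\xi$. An eigenvalue of $\G_K(\xi)$ is a number $s$ for which $\G_K(\xi)h=sh$ has a nonzero solution $h\in V\otimes H_+$. Finally, $A^\circ$ is the traceless part of a matrix $A$, and $c_j(\cos\vartheta)=2\cos j\vartheta$ defines the polynomials $c_j$.

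\subsection{Review of previous works and main objectives}
A central aim of uncertainty quantification for kinetic equations is spectral accuracy that is uniform in time and in the Knudsen number \cite{J}. For the Boltzmann equation on the torus, Liu and Jin \cite{LJ} proved such estimates for $0\le\gamma\le1$. Daus, Jin and Liu extended them to random perturbations of the kernel of order one \cite{DJL1}, and studied mixtures \cite{DJL2}. Jin, Shao and Wang \cite{JSW} treated the whole space. All these works expand around a \emph{deterministic} Maxwellian. The background state is named in \cite{JSW} as one of the sources of uncertainty, and is then assumed to be known. This is a real restriction. On the torus it excludes data whose total mass, momentum or energy is random.

Some warnings come from other models. The Galerkin projection of a system of conservation laws can lose hyperbolicity \cite{DPL}; see \cite{MX} for a recent remedy. It can also destabilize an ordinary differential equation \cite{PA}, and it does not preserve random equilibria \cite{DPZ}. The closest earlier work is that of Jin and Shu \cite{JS}. They showed, in case studies at several orders, that the fluid limit of the SG system for a kinetic Fokker--Planck model of isentropic gas dynamics need not be hyperbolic.

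These results leave open whether \eqref{SG} converges. The system is always symmetric hyperbolic, and its consistency error is exponentially small for analytic solutions. One might therefore expect any defect to disappear when the uncertainty is small and $K$ is large. Our objective is to show that this is false, and to find the time at which convergence breaks down.

\subsection{The main results}
The first theorem holds for all the kernels above and for a linear wind.

\begin{theorem}\label{T1}
Let $0\le\gamma\le1$, $K\ge1$ and $u(z)=\tau z\,(1,1,0)$. There is $\tau_K>0$ such that, for each $0<\tau\le\tau_K$, there are $c_0,\xi_0>0$ with the following property. For $0<\xi\le\xi_0$, the operator $\G_K(\xi,0,0)$ has an eigenvalue with $\re s\ge c_0\xi$.

If $K\ge3$, the same holds for the linearization of \eqref{SG} at its homogeneous steady state near $M$ with the mass, momentum and energy of $PM_u$.
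\end{theorem}

The second theorem gives one wind that works for all large $K$, at a rate independent of $K$.

\begin{theorem}\label{T2}
Let $\gamma=0$ and
\begin{equation}\label{wind}
u(z)=\big(\eta\,(c_3(z)-c_5(z)),\ \delta\,c_2(z),\ 0\big),
\end{equation}
where $\delta>0$ is sufficiently small and $0<\eta\le\eta_0(\delta)$. There are $c_0,\xi_0,K_0>0$ such that, for all $K\ge K_0$ and $0<\xi\le\xi_0$, the operator $\G_K(\xi,0,0)$ has an eigenvalue with $\re s\ge c_0\xi$. The same holds for every continuous wind that is uniformly close enough to \eqref{wind}.
\end{theorem}

In the remaining statements $\gamma=0$, and $u$ is the wind \eqref{wind} or any polynomial wind close to it as in Theorem \ref{T2}. We fix an arbitrary $\varrho\ge2$. The data are $F_0=M_u+g_0$, where $g_0$ is supported in $|v|\le R$ and $R$ is an absolute constant. No constant depends on $K$.

\begin{theorem}[Whole space]\label{T3}
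Let $\Omega=\R^3$ and $m\in\mathbb N$. There are $c,C>0$ such that for every large $K$ there is $g_0$, polynomial in $z$, with $F_0\ge0$ and
\[
\sup_{z\in\mathbb C,\ |z|\le\varrho}\ \sup_v\|g_0\|_{W^{m,1}_x\cap W^{m,\infty}_x}\le e^{-K},
\]
for which $F$ and $F^K$ exist on $[0,CK]$ and
\[
\sup_{t\le CK}\sup_z\|F-M_u\|_{L^2_x(H)}\le e^{-cK},\qquad
\sup_{t\le CK}\big\|\Pz(F^K-F)\big\|_{L^2_x(L^2(\pi;H))}\ge e^{cK}.
\]
\end{theorem}

On the torus the scheme diverges for a fixed datum. Let $\Omega=(\R/(2\pi/\xi_1)\mathbb Z)^3$ with $0<\xi_1\le\xi_0$. Let $\mathcal D$ be the Banach space of bounded holomorphic maps $g_0$ from $\{|z|<\varrho\}$ to $L^\infty(\{|v|\le R\};H^2_x)$ that have mean zero in $x$ and are real for real $z$. Define
\[
\mathcal E_K(g_0,T)=\sup_{0\le t\le T}\ \sup_{x\in\Omega,\ z\in[-1,1]}|F^K-F|_H ,
\]
with $\mathcal E_K=\infty$ if $F^K$ does not exist on $[0,T]$.

\begin{theorem}[Torus]\label{T4}
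There are positive constants $c,c_*,C$ and an open ball $\mathcal B\subset\mathcal D$ centered at $0$ such that the following hold.

$(\mathrm I)$ For $g_0\in\mathcal B$ we have $F_0\ge0$, the solution $F$ is global, and
\[
\sup_{x,z}|F(t)-M_u|_H\le Ce^{-ct}\|g_0\|_{\mathcal D},\qquad \sup_{t,x,z}|F-P_KF|_H\le Ce^{-cK}.
\]

$(\mathrm{II})$ For $g_0\in\mathcal B$ and all large $K$, $\ \mathcal E_K(g_0,cK)\le Ce^{-cK}$.

$(\mathrm{III})$ For all $g_0$ in a dense $G_\delta$ subset of $\mathcal B$, $\ \limsup_{K\to\infty}\mathcal E_K(g_0,CK)\ge c_*$.
\end{theorem}

Thus the exact solution is exponentially close to the trial space for all times, while the scheme follows it only for a time proportional to $K$. In the Euler scaling this time is multiplied by the Knudsen number.

\begin{corollary}\label{C5}
Replace $Q$ by $\varepsilon^{-1}Q$ in \eqref{BE} and \eqref{SG}, with $\Omega=(\R/2\pi\mathbb Z)^3$ and $\varepsilon=\xi_0/m$, $m\in\mathbb N$. There is $K_1$ such that, for any orders $K=K(m)\ge K_1$ with $\varepsilon K\to0$ as $m\to\infty$, the following holds. There are data with $g_0\to0$ in $C^\infty_x$, uniformly in $v$ and $|z|\le\varrho$, and times $t_m\to0$, such that
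\[
\sup_{t,x,z}|F-M_u|_H\to0,\qquad \mathcal E_K(g_0,t_m)\ge c_*\quad\text{for large } m .
\]
\end{corollary}

\begin{remark}
Theorems \ref{T2}--\ref{T4} are proved for Maxwell molecules, which belong to the class of \cite{LJ,DJL1}. For $\gamma>0$, the setting of \cite{JSW}, we prove only Theorem \ref{T1}. It is linear, and its threshold $\tau_K$ depends on $K$.
\end{remark}

\begin{remark}
The linear instability comes from the choice of trial space. Keep the test space $V$, but seek the perturbation in the form $M_u\phi$ with $\phi(t,x,v,\cdot)\in V$. Testing the linearized equation with $\phi$ gives
\[
\frac{d}{dt}\int M_u\phi^2\,dv\,dx\,d\pi=2\int\phi\,\Lo_u(M_u\phi)\,dv\,dx\,d\pi\le0
\]
for every $K$, $u$ and $\gamma$. This is similar in spirit to the change of basis in \cite{PA}.
\end{remark}

We now describe the ideas. Galerkin multiplication is not associative, and the defect
\[
D(\phi,\psi)=[\phi\psi]-[\phi][\psi]=P\phi P^\perp\psi P
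\]
is concentrated on the highest modes. It does not shrink as $K\to\infty$. In Theorem \ref{T1} it couples the shear wave and the entropy wave, which have the same speed, with coefficients of opposite signs. In Theorem \ref{T2} the transverse wind $\delta c_2$ acts as an extra pressure on the top two modes. It detaches a double sound speed from the rest of the spectrum. The longitudinal wind then splits this speed into a complex conjugate pair.

For the nonlinear results we need resolvent bounds that are uniform in $K$. We obtain them by comparing the Galerkin resolvent with the exact one through a determinant of bounded size.

\subsection{Organization of the paper}
Section \ref{S2} collects properties of the collision operator and reduces the long-wave eigenvalue problem to a matrix. Section \ref{S3} proves Theorems \ref{T1} and \ref{T2} and the resolvent bounds. Section \ref{S4} proves Theorem \ref{T3}. Section \ref{S5} proves Theorem \ref{T4} and Corollary \ref{C5}.

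\section{Preliminaries}\label{S2}

\subsection{The collision operator}
We use the following classical facts \cite{Gl,U}. The operator $\Lo_0$ is symmetric in $H$ with kernel $\mathcal N$, and for some $\nu_1>0$,
\begin{equation}\label{basic}
\Pz\tQ=0,\qquad |Q(F,G)|_-\le C|F|_+|G|_+,\qquad -(\Lo_0h,h)_H\ge\nu_1|\Po h|_+^2 .
\end{equation}
The map $u\mapsto M_u$ is entire from $\mathbb C^3$ to $H_+$. Hence $\Lo_u-\Lo_0=O(|u|)$ as an operator from $H_+$ to $H_-$. From now on $\sup|u|$ is small, so that
\begin{equation}\label{gap}
\re(\Lo_uh,h)_H\le-\tfrac12\nu_1|h|_H^2\qquad\text{if }\Pz h=0 .
\end{equation}

Write $\Delta\phi=\phi'+\phi'_*-\phi-\phi_*$, so that $\int\phi\,\tQ(F,G)\,dv=\int|q|^\gamma b\,FG_*\,\Delta\phi\,d\sigma\,dv_*\,dv$. Let $\kappa_b=\frac32\int b\sin^2\vartheta\,d\sigma>0$, where $\vartheta$ is the angle between $\sigma$ and $q$. Direct integration in $\sigma$ gives
\begin{equation}\label{avg}
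\int b\,\Delta(v\otimes v)\,d\sigma=-\frac{\kappa_b}2(q\otimes q)^\circ,\qquad
\int b\,\Delta(v|v|^2)\,d\sigma=-\frac{\kappa_b}2(q\otimes q)^\circ(v+v_*).
\end{equation}
Let $\rho,m,S,r$ be the moments of $F$ against $1,v,v\otimes v,v|v|^2$, and let $e=\operatorname{tr}S$. For $\gamma=0$, \eqref{avg} gives the classical identities \cite{IT}
\begin{equation}\label{mom}
\int v\otimes v\,Q(F,F)\,dv=-\frac{\kappa_b}2(\rho S-m\otimes m)^\circ,\qquad
\int v|v|^2Q(F,F)\,dv=-\frac{\kappa_b}3(\rho r+Sm-2em).
\end{equation}

The next lemma expresses the stability of $M_u$ in the fixed space $H$.

\begin{lemma}\label{Lpoint}
Let $\gamma=0$ and $\Ko_u=\Lo_u+I$. The following hold uniformly for $|u|\le1$.

$(\mathrm a)$ $\Ko_u$ is compact on $H$, and $\langle v\rangle\Ko_u$ and $\langle v\rangle\Ko_u^*$ are bounded.

$(\mathrm b)$ For every $\epsilon>0$ and all $\xi$, $\ \|e^{t(\Lo_u-iv\cdot\xi)}\|_{H\to H}\le C_\epsilon e^{\epsilon t}$.

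$(\mathrm c)$ For every $\xi_1>0$ there are $c,C>0$ with $\|e^{t(\Lo_u-iv\cdot\xi)}\|_{H\to H}\le Ce^{-ct}$ for $|\xi|\ge\xi_1$.
\end{lemma}

\begin{proof}
The operator $M_u^{-1/2}\Ko_uM_u^{1/2}$ on $L^2_v$ has the symmetric kernel $k_u(v,\tilde v)=k(v-u,\tilde v-u)$. Grad's estimate \cite[Lemma 2.1]{DHWY} reads
\[
|k(v,\tilde v)|\le Ce^{-(|v|^2+|\tilde v|^2)/4}+\frac{C}{|v-\tilde v|^{3/2}}\exp\Big(-\frac{|v-\tilde v|^2}8-\frac{(|v|^2-|\tilde v|^2)^2}{8|v-\tilde v|^2}\Big).
\]
Integrating in polar coordinates around $v$ gives
\begin{equation}\label{grad}
\int|k_u(v,\tilde v)|e^{|v-\tilde v|}\,d\tilde v\le C\langle v\rangle^{-1}.
\end{equation}

For $j\ge0$ let $\theta_j(v)=\max\{-j,\min\{u\cdot v,j\}\}$. The map $h\mapsto M^{-1/2}e^{-\theta_j/2}h$ is an isomorphism from $H$ to $L^2_v$ that commutes with $v\cdot\xi$. It turns $\Ko_u$ into the operator with kernel $k_u(v,\tilde v)e^{\phi(v)-\phi(\tilde v)}$, where $\phi=(u\cdot v-\theta_j)/2$. The function $\phi$ is $\frac12$-Lipschitz and vanishes for $|v|\le j$.

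Take $j=0$. Schur's test and \eqref{grad} give the bounds in (a). They also show that $\Ko_u$ is a norm limit of Hilbert--Schmidt truncations.

For large $j$, Schur's test shows that the conjugated operator is within $O(j^{-1/2})$ of the one with kernel $k_u$. For the latter, the semigroup is a contraction on $L^2_v$, and it decays exponentially, uniformly for $|\xi|\ge\xi_1$ \cite{U}. The translation by $u$ contributes only a phase. Taking $j$ large proves (b) and (c).
\end{proof}

\subsection{The Galerkin projection}
Let $g\in V\otimes X$, with $X$ a Hilbert space. By \eqref{basis} and Bernstein's inequality,
\begin{equation}\label{inv}
\sup_{[-1,1]}|g|_X\le CK^{n+1}\|g\|_{L^2(\pi;X)},\qquad \sup_{|z|\le\varrho}|g|_X\le(3\varrho)^K\sup_{[-1,1]}|g|_X .
\end{equation}
Now let $g$ be holomorphic and bounded on the Bernstein ellipse of parameter $\varrho'>1$. Truncating its Chebyshev series and using \eqref{inv} gives
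\begin{equation}\label{approx}
\sup_{[-1,1]}|P^\perp g|_X\le C_{\varrho'}K^{n+1}(\varrho')^{-K}\sup|g|_X .
\end{equation}

\subsection{Long waves}
We use a Lyapunov--Schmidt reduction, as in \cite{EP}. Let $\mathbf L=[\tQ(\bar F(z),\cdot)]$, where $\sup_z|\bar F-M|_+$ is small. For $s=-i\xi\lambda$, the eigenvalue equation of $\mathbf L-i\xi v_1$ is $\mathbf Lh=-i\xi(\lambda-v_1)h$. We first solve its microscopic part.

\begin{lemma}\label{LLS}
Let $|\lambda|\le3$ and let $\xi\ge0$ be small. For $p\in V\otimes\mathcal N$ there is a unique $h\in V\otimes H_+$ with
\begin{equation}\label{micro}
\Pz h=p,\qquad \mathbf Lh=-i\xi\,\Po(\lambda-v_1)h .
\end{equation}
It satisfies $\|h\|\le C\|p\|$. The matrix $\mathcal S(\lambda,\xi):p\mapsto\Pz(\lambda-v_1)h$ is holomorphic in $\lambda$ and Lipschitz in $\mathbf L$. All these bounds are uniform in $K$.

If $\mathcal S(\lambda,\xi)$ is singular, then $-i\xi\lambda$ is an eigenvalue of $\mathbf L-i\xi v_1$. For fixed $K$, $\mathcal S(\lambda,\xi)\to\mathcal S(\lambda,0)=:\lambda-\mathcal A$ locally uniformly as $\xi\to0$.
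\end{lemma}

\begin{proof}
With $h_1=\Po h$, equation \eqref{micro} is
\[
(i\xi\Po v_1\Po-\Lo_0)h_1=i\xi\lambda h_1+(\mathbf L-\Lo_0)(p+h_1)-i\xi\Po v_1p .
\]
On $\mathcal N^\perp$, the operator on the left has an inverse from $H_-$ to $H_+$ of norm at most $1/\nu_1$, by \eqref{basic}. A Neumann series gives $h$, its bound, and its dependence on $\lambda$ and $\mathbf L$. Since $\Pz\mathbf L=0$, the macroscopic part of the eigenvalue equation is $\xi\,\mathcal S(\lambda,\xi)p=0$.

As $\xi\to0$, every weak limit of $h$ solves \eqref{micro} with $\xi=0$. So $\mathcal S$ converges pointwise, and locally uniformly by Vitali's theorem.
\end{proof}

We call $\mathcal A$ the \emph{Euler matrix} of $\mathbf L$. Note that $\re(-i\xi\lambda)=\xi\im\lambda$.

\section{The linearized problem}\label{S3}

\subsection{Proof of Theorem \ref{T1}}
In this subsection $K$ is fixed. By Lemma \ref{LLS} and Hurwitz's theorem, it suffices to find an eigenvalue of $\mathcal A$ near $0$ with positive imaginary part.

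\emph{Step 1: reduction to a $3\times3$ matrix.}
The Jacobi matrix $Z=[z]$ has simple eigenvalues $z_j$. Its unit eigenvectors $\chi_j$ satisfy $p_j:=(\chi_j,\psi_K)^2>0$. Moreover $[z^2]=Z^2+a_K^2E$, where $E$ is the projection onto $\psi_K$.

Put $\partial=\partial_{v_1}+\partial_{v_2}$ and expand $M_u$ in $\tau$. In the basis $(\chi_j)$,
\[
[\Lo_u]=\bigoplus_j\Lo_{u(z_j)}+\tau^2a_K^2\,E\otimes\tQ(\tfrac12\partial^2M,\cdot)+O(\tau^3).
\]
By the Neumann series of Lemma \ref{LLS},
\begin{equation}\label{Aexp}
\mathcal A=\bigoplus_j\mathsf A_j+\tau^2a_K^2\,E\otimes\mathsf C+O(\tau^3),\qquad
\mathsf Cp=\Pz v_1(-\Lo_0)^{-1}\tQ(\tfrac12\partial^2M,p).
\end{equation}
Here $\mathsf A_j$ is the Jacobian of the Euler flux at $M_{u(z_j)}$, because $\ker\Lo_{u(z_j)}$ is the tangent space of the Maxwellians there. It has the semisimple triple eigenvalue $\tau z_j$ and the simple eigenvalues $\tau z_j\pm\sqrt{5/3}$. Also $\mathsf A_j=\mathsf A+O(\tau)$, where $\mathsf A=\Pz v_1\Pz$ is symmetric. The kernel of $\mathsf A$ has the orthonormal basis $n_iM$, with
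\[
n_1=v_2,\qquad n_2=(5-|v|^2)/\sqrt{10},\qquad n_3=v_3 .
\]

Block-diagonalize each $\mathsf A_j$ with respect to $\ker\mathsf A\oplus(\ker\mathsf A)^\perp$ by a matrix $I+O(\tau)$. Fix $j$ and put $\lambda=\tau z_j+\tau^2\mu$. On the complement of $\chi_j\otimes\ker\mathsf A$, the matrix $\lambda-\mathcal A$ has an inverse of size $O(\tau^{-1})$. The off-diagonal blocks are $O(\tau^2)$. The Schur complement is therefore
\[
\tau^2(\mu-a_K^2p_j\mathsf C_0)+O(\tau^3),
\]
where $\mathsf C_0$ is the compression of $\mathsf C$ to $\ker\mathsf A$. By Rouch\'e's theorem, it suffices to show that the real matrix $\mathsf C_0$ has a nonreal eigenvalue.

For the last assertion of the theorem, note that $P^\perp M_u=O(\tau^K)$ in $H_+$. By \eqref{basic} and the implicit function theorem, $PQ(\bar F,\bar F)=0$ has a unique solution near $M$ with $\Pz\bar F=\Pz PM_u$, and $\bar F=M_u+O(\tau^K)$. For $K\ge3$, replacing $M_u$ by $\bar F$ changes only the remainder in \eqref{Aexp}.

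\emph{Step 2: the entries of $\mathsf C_0$.}
Let $\ell\phi=M^{-1}\Lo_0(M\phi)$ and $\langle\phi,\psi\rangle=\int\phi\psi M\,dv$. Put
\[
A=(v\otimes v)^\circ,\quad B=v(|v|^2-5),\quad \hat A=(-\ell)^{-1}A,\quad \hat B=(-\ell)^{-1}B,\quad G=v_1v_2M .
\]
Then $(\mathsf C_0)_{ik}=\int(-\ell)^{-1}(v_1n_i)\,\tQ(\frac12\partial^2M,n_kM)\,dv$. The function $\frac12\partial^2M-G$ is even in each coordinate. By the reflections $v_i\mapsto-v_i$, the only entries that can be nonzero are $(\mathsf C_0)_{12}=\alpha_1/\sqrt{10}$ and $(\mathsf C_0)_{21}=-\alpha_2/\sqrt{10}$, where
\[
\alpha_1=\int\hat A_{12}\,\tQ(G,(5-|v|^2)M)\,dv,\qquad \alpha_2=\int\hat B_1\,\tQ(G,v_2M)\,dv .
\]
We show that $\alpha_2=-1$ and $\alpha_1<0$. It follows that $\mathsf C_0$ has the eigenvalues $\pm i\sqrt{|\alpha_1|/10}$.

\emph{Step 3: $\alpha_2=-1$.}
Translation invariance gives $\tQ(G,v_2M)=\Lo_0\partial_2G-\partial_2\Lo_0G$. Hence
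\[
\alpha_2=-\int B_1\partial_2G\,dv+\langle\hat B_1,(v_2-\partial_2)\ell A_{12}\rangle=2+\langle\hat B_1,(v_2-\partial_2)\ell A_{12}\rangle .
\]
Applying $v_j-\partial_j$ to a convolution $\int M_*\phi(q)\,dv_*$ inserts the factor $(v+v_*)_j$. So \eqref{avg} gives $\sum_j(v_j-\partial_j)\ell A_{ij}=\ell B_i$.

By isotropy, there is a number $t_0$ with
\[
\langle\hat B_i,(v_j-\partial_j)\ell A_{kl}\rangle=t_0\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big).
\]
Contracting $i=k$ and $j=l$ gives $10t_0=-\sum_i\langle B_i,B_i\rangle=-30$. Thus $\alpha_2=2+t_0=-1$.

\emph{Step 4: $\alpha_1<0$.}
Let $\Lambda F=\nabla_v\cdot(vF)$, so that $(5-|v|^2)M=2M+\Lambda M$. Scaling invariance gives $\tQ(G,\Lambda M)=\Lambda\Lo_0G-\gamma\Lo_0G-\Lo_0\Lambda G$. Since $\int\hat A_{12}\Lo_0G=-1$ and $\int\hat A_{12}\Lo_0\Lambda G=2$, we obtain
\[
\alpha_1=X-4+\gamma,\qquad X=\int\hat A_{12}\,\Lambda\Lo_0G\,dv .
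\]
It remains to prove $X<3$. The function $\hat A$ is not explicit when $\gamma>0$, and we use a projection argument of Prager--Synge type \cite{PS}.

Let $\mathcal W=L^2(\frac14|q|^\gamma bMM_*\,d\sigma\,dv_*\,dv)$, with inner product $(\cdot,\cdot)$, so that $(\Delta\phi,\Delta\psi)=-\langle\phi,\ell\psi\rangle$. Let $\Pi$ be the orthogonal projection onto the closure of the range of $\Delta$. Put
\[
\Phi=\Delta\hat A_{12},\qquad \Psi=\Delta A_{12},\qquad \Theta=2\kappa_b^{-1}|q|^{-\gamma}\Psi,\qquad \mathcal I=|v|^2+|v_*|^2 .
\]
For $\gamma=0$, \eqref{avg} gives $\ell A_{12}=-\frac12\kappa_bA_{12}$. Therefore, for every $\gamma$,
\[
(\Theta,\Delta\phi)=\langle A_{12},\phi\rangle=(\Phi,\Delta\phi).
\]
Thus $\Phi=\Pi\Theta$ and $(\Theta,\Psi)=(\Phi,\Psi)=1$.

For smooth $\phi$ we have $\int\phi\,\Lambda\Lo_0G=(\Delta(v\cdot\nabla\phi),\Psi)$. The operator $\Delta$ commutes with dilations, and $|q|^\gamma\Psi$ is homogeneous of degree $2+\gamma$ on $\R^6$. Integration by parts and density give
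\[
X=(\Phi,(\mathcal I-8-\gamma)\Psi)=2+(\Pi\Theta,\Xi),\qquad \Xi=(\mathcal I-10-\gamma)\Psi .
\]

Consider the probability measure proportional to $\Psi^2$ times the weight of $\mathcal W$. Under it, $|q|^2/2$ and $|v+v_*|^2/2$ are independent chi-square variables with $7+\gamma$ and $3$ degrees of freedom. Their sum is $\mathcal I$. Consequently
\[
(\Xi,\Psi)=0,\qquad \|\Xi\|^2_{\mathcal W}=2(10+\gamma)\|\Psi\|_{\mathcal W}^2,\qquad(\Theta,\Xi)=-\gamma ,
\]
and, by the log-convexity of $\Gamma$,
\[
\|\Theta\|_{\mathcal W}^2\|\Psi\|_{\mathcal W}^2=\frac{\Gamma(\frac{7+\gamma}2)\Gamma(\frac{7-\gamma}2)}{\Gamma(\frac72)^2}\le\frac{\Gamma(4)\Gamma(3)}{\Gamma(\frac72)^2}<1.09 .
\]
Let $\Theta^\perp=\Theta-\Psi/\|\Psi\|^2_{\mathcal W}$. Then $\|\Theta^\perp\|_{\mathcal W}^2\|\Xi\|_{\mathcal W}^2<0.09\cdot22<2$. Since $\Pi\Psi=\Psi$ and $2\Pi-I$ is an isometry,
\[
X-2=(\Pi\Theta^\perp,\Xi)\le\tfrac12\big((\Theta^\perp,\Xi)+\|\Theta^\perp\|_{\mathcal W}\|\Xi\|_{\mathcal W}\big)<\tfrac12(-\gamma+\sqrt2)<1 .
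\]
This proves Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T2}}
From now on $\gamma=0$. In this subsection, all $O(\cdot)$ terms are operator norm bounds that are uniform in $K$ and may depend on $\delta$. The symbol $o(1)$ refers to $K\to\infty$.

\emph{Step 1: the matrix $\mathcal S$.}
Let $h$ solve \eqref{micro} with $\mathbf L=[\Lo_u]$, and let $\rho,m,S,e,r$ be its moments. Their components belong to $V$. In the coordinates $(\rho,m,e)$,
\[
\mathcal S(\lambda,\xi)(\rho,m,e)=\big(\lambda\rho-m_1,\ (\lambda m_j-S_{1j})_{j=1}^3,\ \lambda e-r_1\big).
\]
Test \eqref{micro} with $v\otimes v$ and $v|v|^2$, and use the linearization of \eqref{mom} at $M_u$. Up to errors $O(\xi)\|p\|$,
\begin{equation}\label{closure}
\begin{aligned}
S^\circ&=\big([u]\otimes m+m\otimes[u]-[u\otimes u]\rho\big)^\circ,\\
r_1&=-[(5+|u|^2)u_1]\rho+[5+2|u|^2]m_1-\sum_j[u_1u_j]m_j-\sum_j[u_j]S_{1j}+2[u_1]e .
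\end{aligned}
\end{equation}
Here $[u_j]$ always acts on the moment that it multiplies.

Write $u=(u_1,y,0)$, $w=\lambda-u_1$ and $Y=[y]$, and take $\lambda$ near $\sqrt{5/3}$. First let $\xi=0$. The first four equations of $\mathcal S p=0$ give
\[
m_1=\lambda\rho,\qquad m_2=[w]^{-1}[wy]\rho,\qquad m_3=0,\qquad e=(\lambda^2+[2w^2-y^2])\rho+2Ym_2 .
\]
Insert these in $\lambda e-r_1$, using $S_{11}=\lambda^2\rho$ and $S_{12}=\lambda m_2$. The result is $\mathcal P(\lambda)\rho$, where
\begin{equation}\label{pencil}
\mathcal P(\lambda)=\big(4[w]Y-[wy]\big)[w]^{-1}[wy]+2[w][2w^2-y^2]-[w(5+w^2+y^2)] .
\end{equation}
As a check, for a constant wind this equals $w(3w^2-5)$.

The elimination is triangular, and its inverse is bounded uniformly in $K$. So for small $\xi$, $\mathcal S(\lambda,\xi)$ is singular exactly when a holomorphic matrix $\mathcal P(\lambda)+O(\xi)$ is singular.

\emph{Step 2: expansion in $\eta$.}
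Let $f=c_3-c_5$, so that $w=\lambda-\eta f$. We use $[wy]=[w]Y-\eta D(f,y)$ and $[wy^2]=[w][y^2]-\eta D(f,y^2)$. Then \eqref{pencil} becomes
\begin{equation}\label{Pexp}
\begin{aligned}
\mathcal P(\lambda)={}&\lambda\big(3\lambda^2-5-3D(y,y)\big)-\eta[f]\big(9\lambda^2-5-3D(y,y)\big)\\
&+\eta\big(D(f,y)Y-3YD(f,y)+D(f,y^2)\big)+O(\eta^2).
\end{aligned}
\end{equation}

\emph{Step 3: the top modes.}
Put $\varphi_j=\psi_{K+1-j}$, so that $P$ keeps the indices $j\ge1$. By \eqref{basis}, for fixed $j$ and $k\ge1$,
\[
c_k\varphi_j=\varphi_{j+k}+\varphi_{j-k}+o(1).
\]
Let $\Pi$ now denote the projection onto $\operatorname{span}\{\varphi_1,\varphi_2\}$. Define $J$ on this space by $J\varphi_1=-\varphi_2$ and $J\varphi_2=\varphi_1$.

Since $c_2$ has degree two, $P^\perp c_2P$ vanishes on the range of $I-\Pi$. Up to $o(1)$, we find
\[
D(c_2,c_2)=\Pi,\qquad \Pi[f]\Pi=0,\qquad D(f,c_2)\varphi_1=\varphi_2-\varphi_4,\qquad D(f,c_2)\varphi_2=\varphi_3-\varphi_5 .
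\]
Next, $[c_2]$ sends $\varphi_1,\varphi_2$ to $\varphi_3,\varphi_4$, and $D(f,c_2)$ annihilates these. Finally, $c_2^2=2+c_4$, and $P^\perp c_4$ sends $\varphi_1,\varphi_2$ to $\varphi_{-3},\varphi_{-2}$. Hence, up to $o(1)$,
\begin{equation}\label{words}
\Pi D(f,c_2)[c_2]\Pi=0,\qquad \Pi[c_2]D(f,c_2)\Pi=J,\qquad \Pi D(f,c_2^2)\Pi=J .
\end{equation}

\emph{Step 4: the eigenvalue.}
Define $\lambda_0>0$ by $3\lambda_0^2=5+3\delta^2$, and let $\mu_0=\delta^2/(3\lambda_0^2)$. Put $\lambda=\lambda_0+\eta\mu$ with $|\mu-i\mu_0|\le\mu_0/2$.

Up to $O(\eta)+O(\xi)+o(1)$, the matrix $\mathcal P+O(\xi)$ equals $3\lambda_0\delta^2(I-\Pi)$. Its block on the range of $I-\Pi$ is therefore invertible. By \eqref{Pexp} and \eqref{words}, the Schur complement on the range of $\Pi$ is
\[
\eta(6\lambda_0^2\mu-2\delta^2J)+O(\eta^2)+O(\xi)+o(1)=6\lambda_0^2\eta(\mu-\mu_0J)+O(\eta^2)+O(\xi)+o(1).
\]
We have $\det(\mu-\mu_0J)=\mu^2+\mu_0^2$. Choose first $\eta$ small, and then $\xi_0$ small and $K_0$ large. Rouch\'e's theorem gives a singular point with $|\mu-i\mu_0|<\mu_0/2$. By Lemma \ref{LLS}, $s=-i\xi\lambda$ is an eigenvalue, and $\re s\ge\eta\mu_0\xi/2$.

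Replacing $u$ by another wind $\tilde u$ adds $O(\sup|\tilde u-u|)$ to $\mathcal S$. If this is small, the argument is unchanged. \qed

\subsection{Resolvent bounds independent of $K$}
The identity \eqref{param} below comes from the theory of finite sections of Toeplitz operators \cite{BS}.

\begin{lemma}\label{Lres}
Let $\sigma,d>0$. There is $C$, independent of $K$ and $\xi$, such that the following hold.

$(\mathrm a)$ $\G_K(\xi)$ has at most $C$ eigenvalues with $\re s\ge\sigma$. If $s$ is one of them, then $|s|+|\xi|\le C$.

$(\mathrm b)$ If $\re s\ge\sigma+d$ and the disc $\{|s'-s|<d\}$ contains no eigenvalue, then $\|(s-\G_K(\xi))^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Write $\Ko=\Ko_{u(z)}$, so that $\G_K(\xi)=-1-iv\cdot\xi+[\Ko]$. By compactness, the spectrum in $\re s>-1$ consists of isolated eigenvalues. By Lemma \ref{Lpoint}(a) and continuity in $z$, $\Ko$ is a uniform limit of finite sums $\sum_jz^j\mathsf T_j$, with each $\mathsf T_j$ of finite rank.

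For fixed $a\in H$, $|(s+1+iv\cdot\xi)^{-1}a|_H\to0$ as $|s|+|\xi|\to\infty$ with $\re s\ge0$. Thus $\|(s+1+iv\cdot\xi)^{-1}[\Ko]\|<1$ when $|s|+|\xi|\ge C$, for every $K$. This gives the bound on $|s|+|\xi|$.

Let $\mathcal R(s)$ be multiplication by $(s-\Lo_{u(z)}+iv\cdot\xi)^{-1}$. By Lemma \ref{Lpoint}(b), $\|\mathcal R(s)\|\le C/\re s$ for $\re s\ge\sigma/2$. On the domain of $\G_K(\xi)$,
\begin{equation}\label{param}
P\mathcal R(s)\,(s-\G_K(\xi))=I+P\mathcal R(s)\,P^\perp\Ko P .
\end{equation}
The operator $P^\perp z^jP$ has rank at most $j$ on $L^2(\pi)$. Hence $P^\perp\Ko P=T_1+T_2$, where $\|\mathcal R(s)\|\|T_1\|\le\frac12$ and the norm and rank of $T_2$ are bounded independently of $K$. Define
\[
\mathfrak d(s)=\det\big(I+(I+P\mathcal R(s)T_1)^{-1}P\mathcal R(s)T_2\big).
\]
This function is holomorphic and uniformly bounded for $\re s\ge\sigma/2$. There is $C_1$ such that $|\mathfrak d|\ge\frac12$ for $\re s\ge C_1$. By \eqref{param} and Cramer's rule, every eigenvalue is a zero of $\mathfrak d$, and
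\begin{equation}\label{cramer}
\|(s-\G_K(\xi))^{-1}\|\le C/|\mathfrak d(s)|\qquad\text{if }\mathfrak d(s)\ne0 .
\end{equation}
Apply Jensen's formula on the disc with center $s_0$ and radius $s_0-\sigma/2$, for a large fixed real $s_0$. It bounds the number of zeros in any fixed bounded part of $\{\re s\ge\sigma\}$. This proves (a).

For (b), let $U$ be the disc with center $s+C_1$ and radius $C_1+d$. It lies in $\{\re s'\ge\sigma\}$. The function $\log|\mathfrak d|$ is subharmonic and bounded above on $U$, and it is at least $-\log2$ at the center. Therefore $\int_U\big|\log|\mathfrak d|\big|\le C$.

The function $\log\|(s'-\G_K(\xi))^{-1}\|$ is subharmonic on $\{|s'-s|<d\}\subset U$. Its value at $s$ is at most its mean over this disc. That mean is bounded, by \eqref{cramer}.
\end{proof}

The next lemma shows that every unstable mode can be excited by data with bounded velocities.

\begin{lemma}\label{Ladj}
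Let $\re s\ge0$, $\G_K(\xi)^*\zeta=\bar s\zeta$ and $\|\zeta\|=1$. Put $g_*=\mathbf 1_{|v|\le R}\Pz\zeta$. If $R$ is a large absolute constant, then
\[
\|\langle v\rangle\zeta\|\le C,\qquad \|g_*\|\le1,\qquad |(g_*,\zeta)|\ge\tfrac12,\qquad \sup_{v,\,z\in[-1,1]}|g_*|\le CK^{n+1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\zeta=(\bar s+1-iv\cdot\xi)^{-1}[\Ko^*]\zeta$ and Lemma \ref{Lpoint}(a). By \eqref{basic},
\[
0\le\re s=\re([\Lo_u]\zeta,\zeta)\le-\nu_1\|\Po\zeta\|^2+C\sup|u|\,\|\Po\zeta\| .
\]
Since $\sup|u|$ is small, $\|\Po\zeta\|\le\frac1{10}$. Choose $R$ so that $\mathbf 1_{|v|>R}\Pz$ has norm at most $\frac1{10}$. Then $|(g_*,\zeta)|\ge\frac12$. The last bound follows from \eqref{inv}.
\end{proof}

\section{The nonlinear problem}\label{S4}

\subsection{The numerical background}
Let $\bar F^K(t)$ be the space-homogeneous solution of \eqref{SG} with $F_0=M_u$.

\begin{lemma}\label{Lbg}
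For every $A>0$ and all sufficiently large $K$, $\bar F^K$ is global and
\[
\Pz\bar F^K=\Pz M_u,\qquad \sup_{t,z}|\bar F^K-M_u|_H\le e^{-AK}.
\]
\end{lemma}

\begin{proof}
By conservation, $h=\bar F^K-PM_u$ satisfies $\Pz h=0$. The function $\Pz M_u$ is a polynomial in $z$, so $P$ preserves it for large $K$. By \eqref{approx}, $\epsilon_K=\sup_z|P^\perp M_u|_H$ decays faster than any exponential.

With $g=h-P^\perp M_u$, we have $h'=P(\Lo_ug+Q(g,g))$ and $h(0)=0$. By \eqref{gap} and \eqref{inv},
\[
\frac d{dt}\|h\|\le-\frac{\nu_1}4\|h\|+C\epsilon_K+CK^{n+1}\|h\|^2 .
\]
Hence $\|h\|\le C\epsilon_K$ for all $t$, and \eqref{inv} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We adapt the bootstrap of Guo and Strauss \cite{GS}, keeping track of the dependence on $K$. For $j=1,2$, let $\|g\|_j$ be the norm of $\hat g$ in $L^j(\R^3_\xi;L^2(\pi;H))$. Solutions are mild solutions with perturbations in these two spaces.

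\emph{Step 1: the semigroup.}
Let $\omega$ be the supremum of $\re s$ over all $\xi\in\R^3$ and all eigenvalues $s$ of $\G_K(\xi)$. Put $\kappa=c_0\xi_0/16$. By Theorem \ref{T2} and Lemma \ref{Lres}(a), $16\kappa\le\omega\le C$.

By Lemma \ref{Lres}(b), the resolvent is bounded on $\re s\ge\omega+\kappa$, uniformly in $K$ and $\xi$. We use the quantitative Gearhart--Pr\"uss theorem \cite[Proposition 2.1]{HS}. It states that if a Hilbert space semigroup is bounded by $e^{\hat\omega t}$, and its resolvent is bounded by $C_0$ on $\re s\ge\omega'$ with $\omega'<\hat\omega$, then the semigroup is bounded by $(1+2C_0(\hat\omega-\omega'))e^{\omega't}$. Hence
\begin{equation}\label{semi}
\|e^{t\G_K(\xi)}\|\le Ce^{(\omega+\kappa)t}.
\end{equation}

\emph{Step 2: the data.}
Choose $\xi_*$ and an eigenvalue $s_*$ of $\G_K(\xi_*)$ with $\re s_*\ge\omega-\kappa$. Then $|\xi_*|\le C$. Let $\zeta$ and $g_*$ be as in Lemma \ref{Ladj}. Set
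\[
T=\frac{2+\log3\varrho}{8\kappa}\,K,\qquad \theta=e^{-4\kappa T},\qquad a=e^{-(\omega+4\kappa)T}.
\]
Fix $\phi\ne0$ with $\hat\phi$ smooth and supported in the unit ball. Let $g_0$ be the real or the imaginary part of
\[
a\,e^{i\xi_*\cdot x}\phi(\theta x)\,g_*(v,z),
\]
taken coefficientwise in $z$. The choice is made in Step 3.

By \eqref{inv}, the norm of $g_0$ in the theorem is at most
\[
C(3\varrho)^KK^{n+1}a\theta^{-3}\le C(3\varrho)^KK^{n+1}e^{-8\kappa T}\le e^{-K}
\]
for large $K$. In particular $F_0\ge0$. Also $Pg_0=g_0$, and
\begin{equation}\label{size}
\|g_0\|_1\le Ca,\qquad \|g_0\|_2\le Ca\theta^{-3/2}=Ce^{(2\kappa-\omega)T}.
\end{equation}

\emph{Step 3: linear growth.}
Let $|\xi-\xi_*|\le\theta$ and $y(t)=(e^{t\G_K(\xi)}g_*,\zeta)$. By Lemma \ref{Ladj} and \eqref{semi}, $|y'-s_*y|\le C\theta e^{(\omega+\kappa)t}$. Hence $|e^{-s_*T}y(T)-y(0)|\le Ce^{-2\kappa T}$, and so $|y(T)|\ge\frac14e^{(\omega-\kappa)T}$.

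The linear SG system has real coefficients. So for one of the two choices of $g_0$, its solution $g^l$ satisfies
\[
\|g^l(T)\|_2\ge c\,a\theta^{-3/2}e^{(\omega-\kappa)T}=c\,e^{\kappa T}.
\]
The function $\hat g^l$ is supported in $|\xi|\le C$. Applying \eqref{gap} to the equation for $\Po g^l$ gives
\[
\|\Po g^l(t)\|_2\le\|g_0\|_2+C\sup_{t'\le t}\|\Pz g^l(t')\|_2 .
\]
Therefore
\begin{equation}\label{macro}
\sup_{t\le T}\|\Pz g^l(t)\|_2\ge c\,e^{\kappa T}.
\end{equation}

\emph{Step 4: the nonlinear terms.}
The difference $g=F^K-\bar F^K$ solves the linear SG system with the source
\[
\mathcal Q=P\big(\tQ(\bar F^K-M_u,g)+Q(g,g)\big).
\]
By Lemma \ref{Lbg} with $A=3\kappa T/K$, \eqref{inv} and Young's inequality,
\[
\|\mathcal Q\|_j\le C\big(e^{-3\kappa T}+K^{n+1}\|g\|_1\big)\|g\|_j,\qquad j=1,2 .
\]
Let $N_j(t)=\sup_{t'\le t}e^{-(\omega+\kappa)t'}\|g(t')\|_j$, and let $C'$ be a large fixed constant. As long as $t\le T$ and $N_1(t)\le C'a$, we have $\|g\|_1\le C'e^{-3\kappa T}$. Duhamel's formula and \eqref{semi} then give
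\[
e^{-(\omega+\kappa)t}\|g(t)-g^l(t)\|_j\le CTK^{n+1}e^{-3\kappa T}N_j(t).
\]
The factor in front of $N_j$ tends to zero as $K\to\infty$. By continuity and \eqref{size}, $g$ exists on $[0,T]$, with $N_1\le Ca$ and $N_2\le Ce^{(2\kappa-\omega)T}$. Thus
\begin{equation}\label{rem}
\sup_{t\le T}\|g-g^l\|_2\le CTK^{n+1}.
\end{equation}

The same bootstrap applies to $F-M_u$ for each fixed $z$, with the rate $\kappa$ from Lemma \ref{Lpoint}(b) in place of $\omega+\kappa$. It shows that $F$ exists on $[0,T]$ and
\[
\|F-M_u\|_{L^2_x(H)}\le CK^{n+1}e^{(3\kappa-\omega)T}\le e^{-cK}.
\]
Finally, $\Pz(F^K-F)=\Pz g-\Pz(F-M_u)$ by Lemma \ref{Lbg}. The theorem follows from \eqref{macro} and \eqref{rem}. \qed

\section{The limit of spectral accuracy of the gPC-SG method}\label{S5}

In this section $\Omega$ is the torus of Theorem \ref{T4}. For fixed $K$, \eqref{SG} is locally well posed in $V\otimes H^2_x(H)$, since $Q$ is bounded on $H$. Moser's inequality gives
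\[
\|Q(F,F)\|_{H^2_x(H)}\le C\|F\|_{L^\infty_x(H)}\|F\|_{H^2_x(H)} .
\]
So a solution continues as long as $\sup_{x,z}|F^K|_H$ stays bounded.

\subsection{Accuracy up to time $cK$}
We prove parts (I) and (II) of Theorem \ref{T4}. Let $\mathcal X=\{g\in H^2_x(H):\int\Pz g\,dx=0\}$. For $z\in[-1,1]$, the semigroup of $\Lo_{u(z)}-v\cdot\nabla_x$ decays exponentially on $\mathcal X$, uniformly in $z$. This follows from Lemma \ref{Lpoint}(c) for the nonzero Fourier modes and from \eqref{gap} for the zero mode. By bounded perturbation, the decay persists for $z$ in a thin Bernstein ellipse.

The quadratic map $g\mapsto Q(g,g)$ is bounded on $\mathcal X$. For small $g_0\in\mathcal D$, Picard iteration therefore converges in the norm $\sup_{t,z}e^{ct}\|\cdot\|_{\mathcal X}$, with $z$ ranging over this ellipse. The iterates are holomorphic in $z$, and so is their limit $F-M_u$. With \eqref{approx}, this gives
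\[
\sup_z\|F(t)-M_u\|_{H^2_x(H)}\le Ce^{-ct}\|g_0\|_{\mathcal D},\qquad \sup_{t,z}\|P^\perp F\|_{H^2_x(H)}\le Ce^{-cK}.
\]
Sobolev embedding yields (I). It also gives $F_0\ge0$ when $\mathcal B$ is small.

For (II), let $\mathsf e=F^K-PF$ and $g=\mathsf e-P^\perp F$. Then $\mathsf e(0)=0$ and
\[
\partial_t\mathsf e+v\cdot\nabla_x\mathsf e=P\big(\tQ(F,g)+Q(g,g)\big).
\]
Let $N(t)$ be the norm of $\mathsf e(t)$ in $L^2(\pi;H^2_x(H))$. As long as $K^{n+1}N\le1$, \eqref{inv} gives
\[
N(t)\le C\int_0^t\big(N(t')+e^{-cK}\big)\,dt' ,
\]
and hence $N(t)\le Ce^{Ct-cK}$. The bootstrap closes for $t\le c'K$ if $c'$ is small. Then \eqref{inv} gives (II), after decreasing $c$.

\subsection{Separation of nearby solutions}
By Theorem \ref{T2}, $\G_K(\xi_1,0,0)$ has an eigenvalue $s_*$ with $\re s_*\ge\sigma_1:=c_0\xi_1$. Let $\zeta$ and $g_*$ be given by Lemma \ref{Ladj}, and put $g_K=\re(e^{i\xi_1x_1}g_*)$. By \eqref{inv},
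\begin{equation}\label{gK}
Pg_K=g_K,\qquad \|g_K\|_{\mathcal D}\le C(3\varrho)^KK^{n+1}.
\end{equation}

\begin{lemma}\label{Lsep}
There are $c_*,C>0$, independent of $K\ge K_0$, with the following property. Let $F_1,F_2$ solve the equation in \eqref{SG} on $[0,T]$, with $F_2(0)-F_1(0)=ag_K$ and $0<a\le1$. If
\[
\sup_{t\le T}\sup_{x,z}|F_i-M_u|_H\le2c_*\qquad(i=1,2),
\]
then $T\le C(1+\log(1/a))$.
\end{lemma}

\begin{proof}
Let $\G=[\Lo_u]-v\cdot\nabla_x$. In this proof all norms in $(x,v,z)$ are those of $L^2_x(L^2(\pi;H))$. Only finitely many $\xi\in\xi_1\mathbb Z^3$ satisfy $|\xi|\le C$. By Lemma \ref{Lres}(a), the number of eigenvalues with $\re s\ge\sigma_1/4$, over all lattice points, is bounded independently of $K$.

We can therefore choose $\sigma\in[\sigma_1/2,3\sigma_1/4]$, depending on $K$, at a distance at least $d$ from all their real parts, with $d>0$ independent of $K$. By Lemma \ref{Lres}(b),
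\begin{equation}\label{line}
\sup_{\re s=\sigma}\|(s-\G)^{-1}\|\le C .
\end{equation}

The difference $g=F_2-F_1$ satisfies
\[
\partial_tg=\G g+\mathcal Q,\qquad \mathcal Q=P\,\tQ\big(\tfrac12(F_1+F_2)-M_u,\ g\big),\qquad\|\mathcal Q\|\le Cc_*\|g\| .
\]
We may assume $T\ge2$. Take a smooth decreasing function $\chi_0$ with $\chi_0=1$ for $t\le0$ and $\chi_0=0$ for $t\ge1$. Put $\chi(t)=\chi_0(t-T+1)$.

The function $\chi g-\chi_0e^{t\G}ag_K$ vanishes at $t=0$ and for $t\ge T$. It solves the linear equation with the source $\chi\mathcal Q+\chi'g-\chi_0'e^{t\G}ag_K$. Take its Laplace transform on the line $\re s=\sigma$, and use \eqref{line} and Plancherel's theorem. For $N=\|e^{-\sigma t}\chi g\|_{L^2_t}$ we obtain
\[
N\le C(a+c_*N+e^{-\sigma T}).
\]
If $c_*$ is small, then $N\le C(a+e^{-\sigma T})$.

Now pair the equation for $\chi g$ with $\tilde\zeta=e^{i\xi_1x_1}\zeta$, multiply by $e^{-s_*t}$, and integrate in time:
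\[
-a(g_K,\tilde\zeta)=\int_0^Te^{-s_*t}(\chi\mathcal Q+\chi'g,\tilde\zeta)\,dt .
\]
By Lemma \ref{Ladj}, $|(g_K,\tilde\zeta)|\ge c$. Since $\re s_*-\sigma\ge\sigma_1/4$, the Cauchy--Schwarz inequality gives
\[
a\le C(c_*N+e^{-\sigma T})\le Cc_*a+Ce^{-\sigma T}.
\]
For small $c_*$ this yields $a\le Ce^{-\sigma_1T/2}$, which proves the lemma.
\end{proof}

\subsection{Divergence}
We prove part (III) of Theorem \ref{T4}. Shrink $\mathcal B$ so that $\sup|F-M_u|_H\le c_*$ for all $g_0\in\mathcal B$. Put $a_K^*=(3e\varrho)^{-K}$. Choose $C_2$ so that $C_2K$ exceeds the bound of Lemma \ref{Lsep} with $a=a_K^*$, for all $K\ge K_0$. Define
\[
\mathcal O_j=\bigcup_{K\ge j}\{g_0\in\mathcal B:\ \mathcal E_K(g_0,C_2K)>c_*\}.
\]

Each $\mathcal O_j$ is open. Indeed, suppose $\mathcal E_K(g_0,C_2K)>c_*$. By the continuation criterion, the error exceeds $c_*$ at some time $t\le C_2K$ within the interval of existence. By continuous dependence, this persists for nearby data.

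Each $\mathcal O_j$ is dense. Let $g_0\in\mathcal B$ and $\tilde g_0=g_0+a_K^*g_K$. By \eqref{gK}, $\tilde g_0\to g_0$ in $\mathcal D$ as $K\to\infty$. Take $K\ge j$ large, and suppose that both errors are at most $c_*$ up to time $C_2K$. Then both SG solutions stay within $2c_*$ of $M_u$, which contradicts Lemma \ref{Lsep}. So $g_0$ or $\tilde g_0$ belongs to $\mathcal O_j$.

By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ subset of $\mathcal B$. This proves (III). \qed

\begin{proof}[Proof of Corollary \ref{C5}]
Take $\xi_1=\xi_0$, and choose $K_1\ge K_0$ so that $\sup|\bar F^K-M_u|_H\le c_*$ for $K\ge K_1$. Let $F$ and $F^K$ be the solutions for $\varepsilon=1$ with data $M_u+ag_K$, where $a=a_K^*e^{-\sqrt m}$.

Apply Lemma \ref{Lsep} to $\bar F^K$ and $F^K$. It shows that $F^K$ leaves the $2c_*$-neighborhood of $M_u$ before time $C(K+\sqrt m)$. By \eqref{gK} and Theorem \ref{T4}(I), $\sup|F-M_u|_H\le Ce^{-\sqrt m}$.

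The functions $F(t/\varepsilon,x/\varepsilon)$ and $F^K(t/\varepsilon,x/\varepsilon)$ solve the equations with Knudsen number $\varepsilon$, and they are $2\pi$-periodic. Their initial perturbation is $a\re(e^{imx_1}g_*)$, which tends to zero in $C^\infty_x$. The error exceeds $c_*$ before the time $t_m=C\varepsilon(K+\sqrt m)$, and $t_m\to0$.
\end{proof}

\end{document}
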